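\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\title{Orthokissing numbers and sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\osys}{osys}
\DeclareMathOperator{\okiss}{okiss}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We ask how many shortest, or almost shortest, orthogeodesics a hyperbolic \(n\)-manifold with compact geodesic boundary can have when these arcs are long. We prove that their largest asymptotic density equals the optimal sphere packing density of \(\R^{n-1}\) for \(n=3,4,9\), and that it is strictly smaller for \(n=25\). For the shortest orthogeodesics ending on a single boundary component, the sphere packing density is the answer in every dimension.
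\end{abstract}

\maketitle

\section{Introduction}

The systole of a closed hyperbolic manifold is the length of its shortest closed geodesics, and its kissing number counts them. Both notions are modelled on Euclidean lattice packings, and their extremal behaviour is poorly understood. Already for surfaces, the area bound on the systole does not match the construction of Buser and Sarnak \cite{BS}, and the upper bounds on kissing numbers \cite{Pa,FBP} do not match the examples of Schmutz \cite{Sch}.

Basmajian and Fanoni \cite{BF} showed that surfaces with geodesic boundary carry a version of these problems with exact answers. The \emph{orthosystole} \(\osys(M)\) is the least length of an \emph{orthogeodesic}, that is, of a geodesic arc perpendicular to \(\partial M\) at both ends. The arcs of this length are also called orthosystoles, and the \emph{orthokissing number} \(\okiss(M)\) counts them.

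\begin{thm}[Bavard \cite{Bav}, Basmajian--Fanoni \cite{BF}]\label{thm:surfaces}
A compact hyperbolic surface \(M\) with geodesic boundary of total length \(L\) satisfies
\[\okiss(M)\leq 3|\chi(M)|\qquad\text{and}\qquad 2\sinh\frac{\osys(M)}{2}\,\sinh\frac{L}{12|\chi(M)|}\leq 1.\]
Equality in one bound is equivalent to equality in the other, and it occurs for every topological type and every \(L\).
\end{thm}

The extremal surfaces are glued from equilateral right-angled hexagons. In higher dimensions the corresponding role is played by regular truncated simplices \cite{KoM,Mi}. These tile only for bounded edge lengths: in dimension three the length is at most \(1.58\) (see \cite{Sz}). In this article we study the opposite regime, in which the orthosystole is large. There the analogy with sphere packings becomes a precise statement.

Let \(M\) be a complete hyperbolic \(n\)-manifold with compact totally geodesic boundary, and put \(d=n-1\). For \(\eta\geq0\), let \(\okiss_\eta(M)\) be the number of orthogeodesics of length at most \(\osys(M)+\eta\). Set
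\[K_\eta(M)=\frac{2\okiss_\eta(M)}{\vol(\partial M)\,e^{d\osys(M)/2}},\qquad
\kappa_n=\lim_{\eta\to0^+}\ \limsup_{\osys(M)\to\infty}K_\eta(M).\]
Let \(\delta_d\) be the largest number of centres per unit volume in a packing of \(\R^d\) by balls of radius one. Theorem \ref{thm:surfaces} exhibits surfaces with \(K_0\) tending to \(\frac12=\delta_1\). The values of \(\delta_2\), \(\delta_3\), \(\delta_8\) and \(\delta_{24}\) are due to Thue (see \cite{FT}), Hales \cite{Ha}, Viazovska \cite{Vi}, and Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}. Our main result decides, in each of these four cases, whether the two problems have the same answer.

\begin{thmintro}\label{thm:A}
For every \(n\geq3\) we have \(\kappa_n\leq\delta_{n-1}\). Moreover:
\begin{enumerate}
\item Equality holds for \(n=3,4,9\), so that
\[\kappa_3=\frac1{2\sqrt3},\qquad\kappa_4=\frac1{4\sqrt2},\qquad\kappa_9=\frac1{16}.\]
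The value \(\kappa_3\) is approached by compact manifolds, and \(\kappa_4\) by manifolds of finite volume.
\item The inequality is strict for \(n=25\).
\item For \(n=3\) the tolerance \(\eta\) cannot be removed: \(\limsup_{\osys(M)\to\infty}K_0(M)<\kappa_3\).
\end{enumerate}
\end{thmintro}

The upper bound is the easy part. It comes from a ball packing of the boundary, of the kind used by Kojima and Miyamoto \cite{KoM} and by Basmajian \cite{Bas}. To approach it, the packings at the two ends of almost every short orthogeodesic have to be nearly optimal at once, and they constrain each other. The root lattices \(A_2\), \(A_3\) and \(E_8\) are compatible with this constraint, while the Leech lattice is not.

If we look at just one boundary component, the constraint disappears and no tolerance is needed.

\begin{thmintro}\label{thm:B}
For every \(n\geq3\) there are a closed hyperbolic \(d\)-manifold \(\Sigma\), a constant \(c_n>0\), and two sequences of compact hyperbolic \(n\)-manifolds \(M\) with geodesic boundary and \(\osys(M)\to\infty\), such that:
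\begin{enumerate}
\item in the first sequence, \(\Sigma\) is a component of \(\partial M\) and contains
\[(\delta_d+o(1))\vol(\Sigma)\,e^{d\osys(M)/2}\]
endpoints of orthosystoles, which is asymptotically the largest possible number;
\item in the second sequence, \(\partial M\) consists of two copies of \(\Sigma\), and \(K_0(M)\geq c_n\).
\end{enumerate}
\end{thmintro}

For part (1) of Theorem \ref{thm:A} we start from a horoball packing in which every horoball touches its neighbours along a root lattice. We would like to turn the horoballs into wide collars of closed hypersurfaces. For \(n\geq4\) a cusped manifold admits no deformation at all \cite{GR}. We therefore cut it into convex cells along a sparse family of hyperplanes, and attach the cells to a collar, leaving small gaps between them. To obtain finite volume we move the resulting group into a lattice by matching equidistributed frames. This idea comes from the work of Bowen \cite{Bo} and of Kahn and Markovi\'c \cite{KaM}.

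The results have limits. Our examples in dimension nine have infinite volume, and we do not determine the constants in parts (2) and (3) of Theorem \ref{thm:A}. We also do not narrow the gaps for closed surfaces mentioned above.

Section \ref{sec:prereq} collects the tools, and Section \ref{sec:bounds} proves the upper bound. The cells are constructed in Section \ref{sec:cells} and assembled in Section \ref{sec:large}, which proves part (1) of Theorem \ref{thm:A}. Theorem \ref{thm:B} is proven in Section \ref{sec:component}, and the rest of Theorem \ref{thm:A} in Section \ref{sec:local}.

\section{Prerequisites}\label{sec:prereq}

Throughout, \(n\geq3\), \(d=n-1\), and \(G\) is the group of orientation-preserving isometries of \(\Hn\). We use both the upper half-space \(\R^d\times\R_{>0}\) and the hyperboloid model, whose bilinear form is written \((\cdot,\cdot)\). The endpoints of an orthogeodesic, or of a common perpendicular, are its \emph{feet}.

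A future null vector \(w\) defines the horoball \(\{x:-(x,w)\leq1/\sqrt2\}\). The signed distance between the horoballs of \(w\) and \(w'\) is \(\log(-(w,w'))\). Let \(w_\infty\) define \(B_\infty=\R^d\times[1,\infty)\), and let \(w_z\) define the horoball tangent to \(B_\infty\) at \((z,1)\). Identifying \(\R^d\) with the orthogonal complement of \(w_0\) and \(w_\infty\), we have
\[(w_0,w_\infty)=-1,\qquad w_z=w_0+\sqrt2\,z+|z|^2w_\infty.\]

Let \(S_r\) be the hemisphere of radius \(e^r\) centred at the origin. It is the hyperplane with unit normal
\[v_r=(e^rw_\infty-e^{-r}w_0)/\sqrt2.\]
The equidistant hypersurface \(E_r=\{x:(x,v_r)=-\sinh r\}\) passes through \((0,1)\). Its intrinsic metric is that of \(S_r\) scaled by \(\cosh r\). Let \(\psi_r:\R^d\to E_r\) be its exponential map at \((0,1)\). As \(r\to\infty\), the maps \(\psi_r\) converge smoothly on compact sets to \(z\mapsto(z,1)\).

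The first lemma lets us replace horoballs by neighbourhoods of hyperplanes. What matters is that it is uniform in the distance between the horoballs.

\begin{lemma}\label{lem:open}
Let \(P\subset\R^d\) be bounded and let \(\eta>0\). There are \(r_0\) and a neighbourhood \(U\) of the identity in \(G\) with the following property. Let \(f,f'\in G\) be such that \(fB_\infty\) and \(f'B_\infty\) are at signed distance \(l\geq0\). Suppose that the geodesic joining their centres meets their boundaries at \(f(z,1)\) and \(f'(z',1)\), with \(z,z'\in P\). Then for \(r\geq r_0\) and \(u,u'\in U\),
\[\left|\dist(fuS_r,f'u'S_r)-2r-l\right|\leq\eta,\]
and the common perpendicular of these two hyperplanes contains a point \(fu\psi_r(\zeta)\) with \(|\zeta-z|\leq\eta\).
\end{lemma}

\begin{proof}
Write \(\tau_z\) for the horizontal translation by \(z\). The isometry \(\tau_{-z}f^{-1}f'\tau_{z'}\) sends \(w_\infty\) to \(e^lw_0\) and \(w_0\) to \(e^{-l}w_\infty\), and it is orthogonal on \(\R^d\). So the linear map \(e^{-l}f^{-1}f'\) has norm bounded in terms of \(P\), and it sends \(w_\infty\) to \(w_z\). Put \(v'=u^{-1}f^{-1}f'u'v_r\). As \(r\to\infty\) and \(U\) shrinks,
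\[\sqrt2\,e^{-r}v_r=w_\infty+o(1),\qquad\sqrt2\,e^{-r-l}v'=w_z+o(1),\]
uniformly in \(f\) and \(f'\). Hence \(-(v_r,v')=\frac12(1+o(1))e^{2r+l}\), which gives the distance.

The geodesic contained in the span of \(v_r\) and \(v'\) converges to the vertical line over \(z\). It therefore crosses \(E_r\) at a point converging to \((z,1)\). This point has negative product with both \(v_r\) and \(v'\), so it lies between the two hyperplanes.
\end{proof}

The second lemma is a form of Klein's combination argument.

\begin{lemma}\label{lem:chain}
There is an absolute constant \(b>6\) with the following property. Let \(r\geq b\) and \(k\geq1\). Let \(\Pi_0,\dots,\Pi_k\) be hyperplanes such that \(\Pi_{a-1}\) and \(\Pi_a\) have a common perpendicular \(\sigma_a\) of length at least \(2r\). For \(0<a<k\), let \(t_a\) be the distance between the feet of \(\sigma_a\) and \(\sigma_{a+1}\) on \(\Pi_a\). Assume that either \(t_a\geq be^{-r}\), or these two arcs lie on opposite sides of \(\Pi_a\). Then:
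\begin{enumerate}
\item \(\dist(\Pi_0,\Pi_k)\geq2r\), and \(\dist(\Pi_0,\Pi_k)\geq t_a-1\) for every \(a\);
\item every geodesic segment from \(\Pi_0\) to \(\Pi_k\) stays within distance \(r+b\) of the union of the \(\Pi_a\) and the \(\sigma_a\).
\end{enumerate}
\end{lemma}

\begin{proof}
The perpendicular bisector of \(\sigma_a\) bounds two closed half-spaces \(Y_a'\supset\Pi_{a-1}\) and \(Y_a\supset\Pi_a\). Each contains the \(r\)-neighbourhood of its hyperplane. The orthogonal projections of \(Y_a'\) and \(Y_{a+1}\) to \(\Pi_a\) lie in the balls of radius \(\log\coth(r/2)<3e^{-r}\) about the two feet. The hypothesis thus makes \(Y_a'\) and \(Y_{a+1}\) disjoint, and so \(Y_1\supset\dots\supset Y_k\).

The \(r\)-neighbourhoods of \(\Pi_0\) and \(\Pi_k\) now lie in \(Y_1'\) and \(Y_1\), which proves the first inequality. The second holds because \(\Pi_0\subset Y_a'\), \(\Pi_k\subset Y_{a+1}\), and projections do not increase distances.

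For (2), remove a segment of length \(r\) from both ends of each \(\sigma_a\), and join consecutive arcs by chords. Each chord lies in the \(r\)-neighbourhood of some \(\Pi_a\). Let \(c\) be its length and \(\theta\) the angle by which the path bends at its ends. If the two arcs are on the same side of \(\Pi_a\), then
\[\sinh(c/2)=\cosh r\,\sinh(t_a/2),\qquad\cot\theta=\sinh r\,\tanh(t_a/2).\]
If they are on opposite sides, then \(c\geq2r\) and \(\tan\theta\leq1/\sinh r\). In both cases \(c\to\infty\) and \(\theta\to0\) as \(b\to\infty\).

For large \(b\), the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP} puts our path within an absolute Hausdorff distance of the geodesic joining its endpoints. These endpoints lie in the \(r\)-neighbourhoods of \(\Pi_0\) and \(\Pi_k\), which are convex. Since quadrilaterals are thin, (2) follows.
\end{proof}

The constant \(b\) is fixed from now on. Recall that a discrete subgroup of \(G\) is convex cocompact if it has a quasiconvex orbit.

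We call a lattice in \(G\) \emph{standard} if it is commensurable with the integral orthogonal group of a quadratic form over a totally real number field, of signature \((n,1)\) at one real place and definite at the others. Bergeron, Haglund and Wise proved that geometrically finite subgroups of standard lattices are separable. We use the topological form of separability due to Scott.

\begin{thm}[\cite{BHW,Sc}]\label{thm:separable}
Let \(\Lambda\) be a convex cocompact subgroup of a torsion-free standard lattice \(\Gamma\). Every compact subset of \(\Hn/\Lambda\) embeds in \(\Hn/\Gamma'\) for some finite-index subgroup \(\Gamma'\) of \(\Gamma\) containing \(\Lambda\).
\end{thm}

We also need the equidistribution of the Hecke points \(\Gamma\backslash\Gamma a\Gamma\), where \(a\) lies in the commensurator of \(\Gamma\).

\begin{thm}[\cite{EO}]\label{thm:hecke}
Let \(\Gamma\) be a standard lattice defined over \(\Q\). There is a sequence of finite subsets of \(\Gamma\backslash G\), each invariant under right multiplication by \(\Gamma\), which equidistributes with respect to the invariant probability measure.
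\end{thm}

\section{Orthokissing numbers: general bounds}\label{sec:bounds}

The universal cover of \(M\) is a convex subset of \(\Hn\) bounded by hyperplanes at mutual distance at least \(\ell=\osys(M)\). Let \(\Pi\) be one of them, with outward unit normal \(v\). Suppose an orthogeodesic of length \(a\) has its foot at \(\xi\in\Pi\). The outward unit normal at its other end is
\begin{equation}\label{eq:normal}
v'=(\sinh a)\,\xi-(\cosh a)\,v.
\end{equation}
Take two such orthogeodesics, of lengths \(a\) and \(a'\), with feet at distance \(t>0\). Taking the product of the normals shows that the distance \(c\) between the two far hyperplanes satisfies
\begin{equation}\label{eq:hexagon}
\cosh c+\cosh(a-a')=2\sinh a\,\sinh a'\,\sinh^2(t/2).
\end{equation}

\begin{lemma}\label{lem:spacing}
If \(a,a'\leq\ell+\eta\), then \(\sinh(t/2)\geq e^{-\ell/2-\eta}\).
\end{lemma}

\begin{proof}
Since \(c\geq\ell\), equation \eqref{eq:hexagon} gives \(\sinh(t/2)\geq\cosh(\ell/2)/\sinh(\ell+\eta)\).
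\end{proof}

\begin{prop}\label{prop:upper}
Let \(\Sigma\) be a component of \(\partial M\). The orthogeodesics of length at most \(\ell+\eta\) have at most
\[(\delta_d+o(1))\vol(\Sigma)\,e^{d(\ell/2+\eta)}\]
feet on \(\Sigma\), where \(o(1)\to0\) as \(\ell\to\infty\), uniformly in \(M\) and \(\eta\). In particular \(\kappa_n\leq\delta_d\).
\end{prop}

\begin{proof}
Let \(F\) be the number of feet and put \(\rho=\sinh^{-1}(e^{-\ell/2-\eta})\). By Lemma \ref{lem:spacing}, the lifts of the feet to \(\mathbb{H}^d\) are the centres of a packing by balls of radius \(\rho\). A ball \(D\) of radius \(\sqrt\rho\) is \((1+o(1))\)-bilipschitz to a Euclidean ball. So it contains at most \((\delta_d+o(1))\vol(D)\rho^{-d}\) of these lifts. On the other hand, if the centre of \(D\) is chosen uniformly in a fundamental domain for \(\Sigma\), the mean number of lifts in \(D\) is \(F\vol(D)/\vol(\Sigma)\).
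\end{proof}

\section{Cell decompositions}\label{sec:cells}

Let \(R\subset\R^d\) be a root lattice, that is, an integral lattice of rank \(d\) generated by vectors of squared length two. Rescaled to be a packing by unit balls, it has
\[\delta(R)=2^{-d/2}(\det R)^{-1/2}\]
centres per unit volume. The theorems of Thue, Hales and Viazovska say that \(\delta(R)=\delta_d\) for \(R=A_2,A_3,E_8\).

Consider the even Lorentzian lattice \(L=R\oplus\Z w_0\oplus\Z w_\infty\), and let \(\Gamma_1\) be its group of automorphisms preserving \(\Hn\). Let \(\mathcal B\) be the orbit of \(B_\infty\) under \(\Gamma_1\). Distinct primitive future null vectors of \(L\) have product at most \(-1\), so the horoballs of \(\mathcal B\) have disjoint interiors. We call their points of tangency \emph{contacts}.

The group \(\Gamma_1\) contains the translations by \(R/\sqrt2\) and the reflection exchanging \(w_0\) and \(w_\infty\). The contacts on \(\partial B_\infty\) are therefore exactly the points \((z,1)\) with \(z\in R/\sqrt2\). They are at mutual distance at least one in the horosphere, and there are \(2^d\delta(R)\) of them per unit volume. All contacts lie in one \(\Gamma_1\)-orbit.

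A \emph{wall} is a hyperplane orthogonal to a root of \(L\). The walls form a locally finite family, and the reflections in them belong to \(\Gamma_1\). A wall meeting the interior of a horoball of \(\mathcal B\) passes through its centre, since otherwise the horoball would overlap its mirror image.

\begin{prop}\label{prop:walls}
Let \(\eps,\rho>0\). There are a torsion-free subgroup \(\Gamma\) of finite index in \(\Gamma_1\cap G\) and a \(\Gamma\)-invariant family \(\mathcal W\) of walls such that:
\begin{enumerate}
\item for each \(B\in\mathcal B\), the walls of \(\mathcal W\) through its centre cut \(\partial B\) into bounded convex polytopes;
\item in \(\Hn/\Gamma\), a proportion at least \(1-\eps\) of the contacts are at distance more than \(\rho\) from all the walls of \(\mathcal W\).
\end{enumerate}
\end{prop}

\begin{proof}
Let \(q\) be a large prime, and let \(\Gamma\) be the kernel of the action of \(\Gamma_1\) on \(L/qL\). It is torsion-free and contained in \(G\). Select each pair \(\{\alpha,-\alpha\}\subset L/qL\) independently with probability \(q^{-1/2}\). Let \(\mathcal W\) consist of the walls whose roots reduce to a selected pair.

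Fix a root \(\beta\) of \(R\). The roots \(\beta+jw_\infty\), for \(j\in\Z\), define equally spaced parallel hyperplanes in \(\partial B_\infty\). They reduce to \(q\) distinct pairs, periodically in \(j\). The probability that none of these pairs is selected is at most \(e^{-\sqrt q}\). The same holds for every \(\Gamma_1\)-translate of \((\beta,w_\infty)\), and there are at most \(q^{2n+2}\) cases modulo \(q\). Since the roots of \(R\) span \(\R^d\), property (1) holds with probability tending to one.

Only boundedly many walls come within distance \(\rho\) of a contact. So the expected proportion of contacts within distance \(\rho\) of \(\mathcal W\) is \(O(q^{-1/2})\). By Markov's inequality, (2) also holds with probability tending to one.
\end{proof}

Fix a small \(\eps>0\) and apply the proposition with \(\rho=(b+1)/\eps\). We call the closed polytopes in (1) \emph{tiles}, and the contacts in (2) \emph{good}. A \emph{cell} is the closure of a component of the complement of the walls of \(\mathcal W\). Cells are convex.

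A \emph{port} is a horoball of \(\mathcal B\) together with one of its tiles. The part of the horoball above the tile lies in a single cell, and we say that the port belongs to this cell. A cell lies on one side of each wall of \(\mathcal W\), so it has at most one port on each horoball. The group \(\Gamma\) acts on the ports with finitely many orbits. The action is free, because the stabilizer of a port fixes the barycentre of its tile.

\begin{lemma}\label{lem:ports}
Let \(p\) and \(p'\) be distinct ports of a cell \(C\). The geodesic joining the centres of their horoballs crosses both tiles. Its segment between the tiles lies in a subset \(C^0\subset C\), independent of \(p\) and \(p'\), on which the stabilizer of \(C\) in \(\Gamma\) acts cocompactly.
\end{lemma}

\begin{proof}
The geodesic lies in \(C\) by convexity, which gives the first claim. If it enters a third horoball of \(\mathcal B\), then \(C\) has a port there. Normalize this horoball to be \(B_\infty\). The geodesic projects vertically into the tile, so its height is at most the diameter of the tile.

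Hence the segment stays in the region obtained by truncating all horoballs at a fixed depth. Let \(C^0\) be the part of \(C\) in this region. The region is cocompact for \(\Gamma\) and the cells are locally finite, so \(C^0\) is cocompact for the stabilizer of \(C\).
\end{proof}

A port is \emph{active} if its tile contains a good contact. Such a tile contains a Euclidean ball of radius \(\rho\). Each good contact lies in the tiles of exactly two ports. These are active and belong to the same cell.

Let \(p_1,\dots,p_N\) represent the \(\Gamma\)-orbits of active ports. Choose \(f_i\in G\) and a polytope \(P_i\subset\R^d\) containing the origin, so that \(p_i\) has horoball \(f_iB_\infty\) and tile \(f_i(P_i\times\{1\})\). Let \(T\) be the total volume of the horospheres of \(\mathcal B\) modulo \(\Gamma\). Then
\begin{equation}\label{eq:good}
\sum_{i=1}^N\#\{\text{good contacts in the tile of }p_i\}\ \geq\ (1-\eps)\,2^d\delta(R)\,T.
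\end{equation}

\section{Manifolds with many short orthogeodesics}\label{sec:large}

In this section we prove the following statement. Together with Proposition \ref{prop:upper}, it gives part (1) of Theorem \ref{thm:A}.

\begin{thm}\label{thm:lower}
For every root lattice \(R\) of rank \(n-1\) we have \(\kappa_n\geq\delta(R)\). This bound is approached by compact manifolds if \(R=A_2\), and by manifolds of finite volume if \(R=A_3\).
\end{thm}

We keep the notation of Section \ref{sec:cells}. Fix a hyperplane \(\Pi\) and a torsion-free discrete group \(\Gamma_\Sigma<G\) which preserves each side of \(\Pi\), such that \(\Sigma=\Pi/\Gamma_\Sigma\) is closed. Let \(E\) be the boundary of the \(r\)-neighbourhood of \(\Pi\). The quotient \(E/\Gamma_\Sigma\) consists of two copies of \(\Sigma\) scaled by \(\cosh r\).

We first lay out the tiles on \(E\), with gaps between them. Let \(P_i^+\) be the \(b\)-neighbourhood of \(P_i\).

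\begin{lemma}\label{lem:layout}
For all large \(r\) there are an integer \(m\) and isometries \(s_{ij}\in G\), for \(1\leq i\leq N\) and \(1\leq j\leq m\), such that:
\begin{enumerate}
\item \(s_{ij}S_r=\Pi\);
\item the subsets \(hs_{ij}\psi_r(P_i^+)\) of \(E\), indexed by \(h\in\Gamma_\Sigma\) and by \(i,j\), are pairwise disjoint;
\item \(mT\geq(1+\eps)^{-d-1}\cdot2\vol(\Sigma)\cosh^dr\).
\end{enumerate}
\end{lemma}

\begin{proof}
Each cusp of \(\Hn/\Gamma\) coming from \(\mathcal B\) gives a periodic tiling of \(\R^d\). Modulo the cusp group, its tiles represent each orbit of ports at that cusp once. Dilate these tilings by \(1+\eps\). A convex set \(P\) containing a ball of radius \(\rho\) has the property that \((1+\eps)P=P+\eps P\) contains a translate of its \(\eps\rho\)-neighbourhood. So every dilated tile of type \(p_i\) contains a congruent copy of the \((b+1)\)-neighbourhood of \(P_i\).

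Fix a very large side length. As \(r\to\infty\), all but a vanishing proportion of \(E/\Gamma_\Sigma\) is covered by disjoint coordinate cubes of this side length, whose charts have bilipschitz constants tending to one. Share the cubes among the cusps in proportion to the volumes of their horospheres, and draw in each cube the corresponding dilated tiling. Every type of tile then occurs, entirely inside a cube, at least \(m\) times, for some \(m\) satisfying (3).

For the \(j\)-th occurrence of type \(i\), choose \(s_{ij}\) satisfying (1) so that \(s_{ij}\psi_r\) is within \(o(1)\) of the chart on this copy of \(P_i^+\). This is possible because the stabilizer of \(\Pi\) in \(G\) is transitive on the oriented orthonormal frames of \(E\). The spare margin of width one gives (2).
\end{proof}

Fix \(0<\eta<1/2\). Apply Lemma \ref{lem:open} to \(P_1\cup\dots\cup P_N\) to obtain \(U\), and then fix a large \(r\). We will attach the cells to the collar along these copies of the tiles. To treat the case of finite volume at the same time, we allow several sheets and small errors.

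\emph{Gluing data} consist of:
\begin{itemize}
\item a finite set \(I\) with a right action of \(\Gamma\) and a right action of \(\Gamma_\Sigma\);
\item for each \(i,j\), a subset \(I_{ij}\subset I\) with \(|I_{ij}|\geq(1-\eps)|I|\), an injection \(\mu_{ij}:I_{ij}\to I\), and a map \(u_{ij}:I_{ij}\to U\).
\end{itemize}
In the \emph{trivial} data, \(I=I_{ij}\) is a point and all errors \(u_{ij}\) are the identity. This case already gives \(\kappa_n\geq\delta(R)\).

A \emph{dock} is a triple \((i,j,x)\) with \(x\in I_{ij}\), and a \emph{sheet} is a pair \((j,y)\) with \(y\in I\). An active port can be written uniquely as \(p=\gamma p_i\) with \(\gamma\in\Gamma\). We say that it is \emph{occupied} on the sheet \((j,y)\) if \(y\gamma=\mu_{ij}(x)\) for some \(x\in I_{ij}\). In this case its dock is \((i,j,x)\), and we set
\[g_p=\gamma f_i\,u_{ij}(x)\,s_{ij}^{-1}.\]
Thus \(g_p\Pi=\gamma f_iu_{ij}(x)S_r\) is a hyperplane replacing the horoball of \(p\), as in Lemma \ref{lem:open}.

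Let \(p\) and \(p'\) be distinct ports of one cell, occupied on the same sheet. We call \(g_p^{-1}g_{p'}\) a \emph{link} from the dock of \(p\) to the dock of \(p'\). Replacing \((y,p,p')\) by \((y\gamma^{-1},\gamma p,\gamma p')\) changes neither the link nor its docks. So if one link ends at the dock where another begins, we can write them on a common sheet as \(g_p^{-1}g_{p'}\) and \(g_{p'}^{-1}g_{p''}\). Their product is then a link or the identity.

Consider triples \((x,\lambda,x')\in I\times G\times I\), composed by the rule
\[(x,\lambda,x')(x',\lambda',x'')=(x,\lambda\lambda',x'').\]
Let \(\GG\) be the groupoid generated by the triples \((x,h,xh)\) with \(h\in\Gamma_\Sigma\), and by the triples \((x,\lambda,x')\) in which \(\lambda\) is a link from a dock \((i,j,x)\) to a dock \((i',j,x')\). Put
\[\Lambda_x=\{\lambda:(x,\lambda,x)\in\GG\}.\]

\begin{lemma}\label{lem:combination}
If \((x,\lambda,x')\in\GG\), then either \(\lambda\in\Gamma_\Sigma\) and \(x'=x\lambda\), or
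\[\dist(\Pi,\lambda\Pi)\geq2r-\eta.\]
The groups \(\Lambda_x\) are discrete, torsion-free and convex cocompact.
\end{lemma}

\begin{proof}
Write the triple as a product \(h_0\lambda_1h_1\cdots\lambda_kh_k\), where the \(\lambda_a\) are links and \(h_a\in\Gamma_\Sigma\). Call the product \emph{reduced} if there is no \(a\) for which \(h_a=1\) and \(\lambda_a\) ends at the dock where \(\lambda_{a+1}\) begins. By merging links, we may assume that it is reduced. If \(k=0\), the first alternative holds.

Suppose \(k\geq1\). Let \(\Pi_0=\Pi\) and \(\Pi_a=h_0\lambda_1\cdots h_{a-1}\lambda_a\Pi\). By Lemmas \ref{lem:ports} and \ref{lem:open}, consecutive hyperplanes are at distance at least \(2r-\eta\). Translate \(\Pi_a\) back to \(\Pi\), for some \(0<a<k\). The same lemmas show that the two perpendiculars ending on it cross \(E\) at points
\[s_{ij}\psi_r(\zeta)\qquad\text{and}\qquad h_as_{i'j'}\psi_r(\zeta'),\]
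where \(\zeta\) and \(\zeta'\) are within \(\eta\) of \(P_i\) and \(P_{i'}\).

Since the product is reduced, these points lie in different sets of Lemma \ref{lem:layout}(2). For large \(r\), each of the two sets contains the intrinsic ball of radius \(b/2\) about its point. So either the perpendiculars lie on opposite sides of \(\Pi\), or their feet are at distance at least \(b/\cosh r\geq be^{-(r-\eta/2)}\). Lemma \ref{lem:chain}, applied with \(r-\eta/2\), gives the second alternative. Discreteness follows, because an element of \(\Lambda_x\) close to the identity must belong to \(\Gamma_\Sigma\).

Next, conjugate a nontrivial element of \(\Lambda_x\) in \(\GG\) so that it involves as few links as possible. There are three cases. It may lie in \(\Gamma_\Sigma\). It may be a single link from a dock to itself, and hence of the form \(g_p^{-1}\gamma g_p\) with \(\gamma\in\Gamma\). Otherwise all its positive powers are reduced products containing a link. In each case it has infinite order.

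Finally, let \(Z\) be the union of the hyperplanes \(\lambda\Pi\) over all \((x,\lambda,x')\in\GG\), with \(x\) fixed. The group \(\Lambda_x\) acts cocompactly on \(Z\), so it suffices to show that \(Z\) is quasiconvex. By Lemma \ref{lem:chain}(2), we need only bound the distance to \(Z\) along the perpendiculars defined by links. The bound may depend on \(r\) and on the gluing data.

Let \(p,p'\) be ports of a cell \(C\), occupied on a sheet \((j,y)\). By Lemma \ref{lem:open} and convexity of the distance, the perpendicular between \(g_p\Pi\) and \(g_{p'}\Pi\) stays within bounded distance of \(C^0\). The elements \(\gamma\in\Gamma\) fixing both \(C\) and \(y\) act cocompactly on \(C^0\). So \(C^0\) stays within bounded distance of the hyperplanes \(\gamma g_p\Pi=g_{\gamma p}\Pi\), each of which is \(g_p\Pi\) or is joined to it by a link. There are only finitely many triples \((j,y,p)\) modulo \(\Gamma\), so the bound is uniform.
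\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Start with any gluing data. Choose one \(x\) in each connected component of \(\GG\), and let \(W\) be the disjoint union of the manifolds \(\Hn/\Lambda_x\). Let \(\Sigma'\) be the cover of \(\Sigma\) of degree \(|I|\) defined by the action of \(\Gamma_\Sigma\) on \(I\). By Lemma \ref{lem:combination}, \(\Sigma'\) embeds in \(W\) as a two-sided totally geodesic hypersurface, with an embedded open collar of width \(r-\eta/2\) on each side.

Cut \(W\) along \(\Sigma'\). The resulting manifold has boundary of volume \(2|I|\vol(\Sigma)\), and all its orthogeodesics have length at least \(2r-\eta\).

\emph{Counting short orthogeodesics.} Fix \(i\), \(j\), and a good contact in the tile of \(p_i\). Let \(p'\) be the other port at this contact. For at least \((1-2\eps)|I|\) values of \(y\), both \(p_i\) and \(p'\) are occupied on the sheet \((j,y)\). By Lemma \ref{lem:open} with \(l=0\), each such \(y\) gives an oriented arc of length at most \(2r+\eta\), perpendicular to \(\Sigma'\) at both ends. This arc is too short to cross \(\Sigma'\), so it is an orthogeodesic of the cut manifold.

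These oriented arcs are all different. Indeed, arcs with different initial docks leave the collar through disjoint sets, by Lemma \ref{lem:layout}(2). Arcs with the same initial dock come from different contacts in one tile. These contacts are at distance at least \(1>2\eta\), so again the arcs leave the collar at different points.

By \eqref{eq:good} and Lemma \ref{lem:layout}(3), the number of oriented arcs is at least
\[(1-2\eps)|I|\,m\,(1-\eps)2^d\delta(R)T\ \geq\ \frac{1-3\eps}{(1+\eps)^{d+1}}\,\delta(R)\,e^{dr}\cdot2|I|\vol(\Sigma).\]
Let \(M\) be the component with the most arcs per unit of boundary volume. Then \(|\osys(M)-2r|\leq\eta\) and
\begin{equation}\label{eq:final}
K_{2\eta}(M)\geq\frac{1-3\eps}{(1+\eps)^{d+1}}\,e^{-d\eta/2}\,\delta(R).
\end{equation}
Here \(r\) is arbitrarily large, while \(\eps\) and \(\eta\) are arbitrarily small. Hence \(\kappa_n\geq\delta(R)\).

\emph{Finite volume.} Let \(R=A_2\) or \(R=A_3\). For each positive rational \(t\), the quadratic space \(L\otimes\Q\) splits as
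\[(R\otimes\Q)\oplus\langle-t\rangle\oplus\langle t\rangle.\]
The form of \(A_2\) is \(2(x^2+xy+y^2)\), which does not represent \(4\) over \(\Q\). The form of \(A_3\) is rationally a sum of three squares, which does not represent \(7\). For these values of \(t\), the first two summands form an anisotropic space. Let \(\Pi\) be the corresponding hyperplane. We take \(\Gamma_\Sigma\) to be the stabilizer in \(\Gamma\) of its normal vector. It acts cocompactly on \(\Pi\), by Godement's criterion.

With \(r\) and the \(s_{ij}\) fixed, we now choose the gluing data. Take finitely many disjoint subsets of \(\Gamma\backslash G\), with null boundaries and total measure more than \(1-\eps/2\). Make them so small that any two points of the same set differ by right multiplication by an element of \(U\).

Let \(I\) be far along the sequence of Theorem \ref{thm:hecke}. Then \(Is_{ij}\) and \(If_i\) put nearly the same proportion of their points in each of our sets. Matching these points within each set gives \(I_{ij}\), \(\mu_{ij}\) and \(u_{ij}\) with \(|I_{ij}|\geq(1-\eps)|I|\) and
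\[x\,s_{ij}=\mu_{ij}(x)\,f_i\,u_{ij}(x)\qquad\text{for all }x\in I_{ij}.\]

If \(p\) is occupied on \((j,y)\) with dock \((i,j,x)\), this equation says that \(yg_p=x\). Consequently every \((x,\lambda,x')\in\GG\) satisfies \(x\lambda=x'\) in \(\Gamma\backslash G\). So \(\Lambda_x\) lies in the stabilizer of \(x\), which is a conjugate of \(\Gamma\).

By Lemma \ref{lem:combination} and Theorem \ref{thm:separable}, each component of \(W\) covers a manifold of finite volume in which its part of the closed \(2r\)-neighbourhood of \(\Sigma'\) embeds. Replace \(W\) by the union of these manifolds. The collars and the short arcs are preserved, so \eqref{eq:final} holds for a manifold \(M\) of finite volume.

\emph{Compactness for \(n=3\).} Double \(M\) along its boundary and fill the cusps symmetrically along long slopes. By Thurston's Dehn filling theorem \cite{Th}, the fillings are hyperbolic and converge geometrically to the double. By Mostow rigidity, each of them is the double of a compact manifold with geodesic boundary. These compact manifolds converge geometrically to \(M\). Since \(\partial M\) is compact, their boundary areas and their orthogeodesics of bounded length converge to those of \(M\). So \eqref{eq:final} persists, with tolerance \(3\eta\) and an arbitrarily small loss.
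\end{proof}

\section{Manifolds with a given boundary component}\label{sec:component}

Theorem \ref{thm:B} requires no cells. Its proof combines virtual amalgamation, as in \cite{BC}, with the cutting and doubling procedure of Agol \cite{Ag} and Belolipetsky--Thomson \cite{BT}.

In this section \(\Gamma<G\) is a torsion-free subgroup of finite index in the integral orthogonal group of
\[x_1^2+\dots+x_n^2-\sqrt2\,x_0^2\]
over \(\Z[\sqrt2]\). It is cocompact. Call a hyperplane \emph{rational} if it has a normal vector defined over \(\Q(\sqrt2)\). The stabilizer of such a vector in \(\Gamma\) acts cocompactly on the hyperplane. Let \(\Pi=\{x_n=0\}\), let \(\Gamma_\Sigma\) be the stabilizer of its normal vector, and put \(\Sigma=\Pi/\Gamma_\Sigma\).

A \emph{star of radius \(a\)} consists of \(\Pi\) and finitely many \(\Gamma_\Sigma\)-orbits of rational hyperplanes, all on one side of \(\Pi\) and at distance \(a\) from it. We require any two members of the star to be at distance at least \(2b\).

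\begin{lemma}\label{lem:star}
Consider a star of radius \(a\) with \(N\) orbits besides \(\Pi\), and let \(D\geq a\). There is a compact hyperbolic manifold \(M\) with geodesic boundary, having \(\Sigma\) as a boundary component, such that:
\begin{enumerate}
\item every orthogeodesic of length at most \(D\) has the length of a common perpendicular of two members of the star;
\item exactly \(N\) orthogeodesics of length at most \(D\) start on \(\Sigma\); they have length \(a\) and end on other components.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(H_1,\dots,H_N\) represent the orbits. The feet on \(H_i\) of the perpendiculars to the other members of the star lie in a bounded set \(F_i\). Indeed, each of these members comes within distance \(a\) of \(\Pi\). Moreover each of them, including \(\Pi\), projects into a unit ball of \(H_i\) centred at its foot.

By residual finiteness, the stabilizer of the normal vector of \(H_i\) has a finite-index subgroup \(\Delta_i\) such that
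\[\dist(F_i,hF_i)>2D+1\qquad\text{for all }h\in\Delta_i\smallsetminus\{1\}.\]
Let \(\Lambda\) be generated by \(\Gamma_\Sigma\) and the \(\Delta_i\). The Bass--Serre tree of the free product of these groups indexes a family of copies of the star, glued along copies of the \(H_i\).

Take two hyperplanes of this family which do not belong to a common copy of the star. The tree joins them by a chain in which consecutive hyperplanes do belong to a common copy. At each intermediate hyperplane, the two feet lie in different translates of some \(F_i\). By Lemma \ref{lem:chain}(1), with \(r=b\), the two ends of the chain are at distance more than \(2D\). In particular the stabilizers of \(\Pi\) and \(H_i\) in \(\Lambda\) are \(\Gamma_\Sigma\) and \(\Delta_i\), and these hyperplanes project to \(N+1\) disjoint closed hypersurfaces of \(\Hn/\Lambda\).

The perpendiculars within the star have their feet at bounded distance from \(\Pi\), so they stay at bounded distance from \(\Pi\). Lemma \ref{lem:chain}(2) then shows that the union of all our hyperplanes is quasiconvex. Thus \(\Lambda\) is convex cocompact.

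By Theorem \ref{thm:separable}, the closed \(D\)-neighbourhood of the hypersurfaces embeds in a finite cover of \(\Hn/\Gamma\). In this cover, the perpendicular arcs of length at most \(D\) between the hypersurfaces are exactly those coming from the star. Cut along the hypersurfaces, and take the component adjacent to \(\Sigma\) on the side of the star.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a rational hyperplane at a large distance \(a\) from \(\Pi\). The isometries of \(\Pi\) defined over \(\Q(\sqrt2)\) are dense in its isometry group. Hence the feet of the rational hyperplanes at distance exactly \(a\), on a given side, are dense in \(\Pi\). By the computation leading to \eqref{eq:hexagon}, two such hyperplanes are at distance more than \(c\) as soon as the distance \(t\) between their feet satisfies
\begin{equation}\label{eq:star}
\sinh(t/2)>\frac{\cosh(c/2)}{\sinh a}.
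\end{equation}

Cover almost all of \(\Sigma\) by small disjoint coordinate cubes, and fill them with rescaled dense Euclidean packings. This shows that, as \(\rho\to0\), the manifold \(\Sigma\) contains \((\delta_d-o(1))\vol(\Sigma)\rho^{-d}\) disjoint embedded closed balls of radius \(\rho\). After a small perturbation, their centres are feet of rational hyperplanes at distance \(a\).

For (1), take \(c=a\) in \eqref{eq:star}, so that \(\rho=(1+o(1))e^{-a/2}\). We get a star with \((\delta_d-o(1))\vol(\Sigma)e^{da/2}\) orbits, whose members are at mutual distance at least \(a\). Lemma \ref{lem:star}, with \(D=a\), gives a manifold with orthosystole \(a\) and the required number of feet on \(\Sigma\). Proposition \ref{prop:upper} shows that this number is asymptotically maximal.

For (2), take \(c=2b\), so that \(\rho=(2\cosh b+o(1))e^{-a}\). The star now has
\[N=(\delta_d-o(1))(2\cosh b)^{-d}\vol(\Sigma)\,e^{da}\]
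orbits. Apply Lemma \ref{lem:star} with \(D=2a\). The open collar of width \(a\) about \(\Sigma\) is embedded and avoids the other boundary components. Double the manifold along those components. The boundary of the double consists of two copies of \(\Sigma\), its orthosystole is \(2a\), and its orthokissing number is at least \(N\).
\end{proof}

\section{Near-maximizers and their local structure}\label{sec:local}

We now prove parts (2) and (3) of Theorem \ref{thm:A} by contradiction. Consider a sequence of manifolds \(M\) and tolerances \(\eta\geq0\) with
\begin{equation}\label{eq:sequence}
\ell=\osys(M)\to\infty,\qquad\eta\to0,\qquad K_\eta(M)\to\delta_d.
\end{equation}
Call an orthogeodesic \emph{short} if its length is at most \(\ell+\eta\). Rescale the metric of \(\partial M\) by \(e^{\ell/2}/2\). By Lemma \ref{lem:spacing}, the feet of the short orthogeodesics are then \((1-o(1))\)-separated in each boundary hyperplane. Their number per unit volume tends to \(2^d\delta_d\).

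Seen from a uniformly random frame on the boundary, these feet converge in law, along a subsequence, to a translation-invariant random packing of \(\R^d\) by balls of diameter one. Because the point sets are uniformly discrete, the intensities converge. So do the Palm distributions, which describe the view from a random foot.

Choose an oriented short orthogeodesic uniformly at random. Pick a random boundary frame at its initial point, and transport it in parallel to the other end. The feet near its two ends, read in exponential coordinates, converge along a further subsequence to a pair \((X,Y)\) of random subsets of \(\R^d\) containing the origin. Both \(X\) and \(Y\) have the Palm distribution of the limiting packing. We use two standard properties of this distribution. An event that holds almost surely at the origin holds almost surely at every point. The mean volume of the Voronoi cell of the origin is at most the reciprocal of the intensity, here \((2^d\delta_d)^{-1}\).

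The two ends are subject to the following constraint.

\begin{lemma}\label{lem:ends}
Almost surely, for all nonzero \(x\in X\) and \(y\in Y\), the number
\[1-2\,x\cdot y+|x|^2|y|^2\]
is either zero or at least one.
\end{lemma}

\begin{proof}
Let the chosen orthogeodesic have length \(2r=\ell+o(1)\). Lift it to the vertical axis, with midpoint \((0,1)\) and initial point on \(S_r\). Consider a short orthogeodesic from \(S_r\) whose rescaled foot tends to \(x\). Its length is \(2r+o(1)\), and its foot is at distance \((2+o(1))e^{-r}|x|\) from the axis. Substituting in \eqref{eq:normal}, we find that the outward normal \(v'\) at its far end satisfies
\[\sqrt2\,e^{-r}v'\longrightarrow w_0+\sqrt2\,x+|x|^2w_\infty.\]
In the same way, \(y\) gives a boundary hyperplane with outward normal \(v''\), and
\[\sqrt2\,e^{-r}v''\longrightarrow w_\infty+\sqrt2\,y+|y|^2w_0.\]
The number in the statement is thus the limit of \(-2e^{-2r}(v',v'')\). If the two hyperplanes coincide, then \((v',v'')=1\). Otherwise \(-(v',v'')\geq\cosh\ell\).
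\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, part (2)]
Suppose that \(\kappa_{25}=\delta_{24}=1\), and take a sequence as in \eqref{eq:sequence}. We first show that \(2X\) is almost surely a copy of the Leech lattice, following the uniqueness argument of Cohn and Elkies \cite{CE}.

By \cite{CKMRV}, there is a radial Schwartz function \(f\) on \(\R^{24}\) with \(f(0)=\widehat f(0)=1\) and \(\widehat f\geq0\). It satisfies \(f(x)\leq0\) for \(|x|\geq2\), with equality only when \(|x|^2\) is an even integer. The set \(2X\) is the Palm version of an invariant packing of intensity one. The Fourier transform of its mean counting measure is therefore a positive measure, with an atom of mass at least one at the origin. Hence
\[\mathbb E\sum_{x\in2X}f(x)\geq\widehat f(0)=f(0).\]
So \(f\) vanishes at every nonzero point of \(2X\), almost surely. All squared distances within \(2X\) are then even integers, and \(2X\) generates an even integral lattice.

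The Voronoi cells of this lattice have volume at least one, and they are contained in those of \(2X\). The latter have mean volume at most one. So the lattice is unimodular and \(2X\) is all of it. As it has no roots, it is the Leech lattice. The same holds for \(2Y\).

We use three facts about the Leech lattice \cite{CS}: its covering radius is \(\sqrt2\), it is generated by its minimal vectors, and it has vectors of squared length six. Let \(y\in Y\) have length one. The number in Lemma \ref{lem:ends} is then \(|x-y|^2\). Some nonzero \(x\in X\) is within \(1/\sqrt2\) of \(y\), so \(x=y\). It follows that \(Y\subset X\). Now take \(x=y\in Y\) with \(|x|^2=3/2\). The number in Lemma \ref{lem:ends} equals \(1/4\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, part (3)]
Suppose that \eqref{eq:sequence} holds with \(n=3\) and \(\eta=0\). In a plane packing by disks of diameter one, every Voronoi cell has area at least \(\sqrt3/2=(4\delta_2)^{-1}\), with equality only for the regular hexagon \cite{FT}. So \(X\) and \(Y\) are almost surely hexagonal lattices.

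Hence all but a vanishing proportion of the orthosystoles are \emph{regular}, in the following sense: each of their two feet is surrounded by six feet of orthosystoles, which form a regular hexagon of side one up to an error \(o(1)\), in the rescaled metric. A foot has boundedly many other feet nearby. So we can find a regular orthosystole whose six neighbours at one end are also regular. In the universal cover, let it join the planes \(A\) and \(B\), and let its neighbours join \(A\) to \(C_1,\dots,C_6\), in cyclic order.

We claim that \(\dist(B,C_i)=\ell\) exactly. The feet of \(B\) and \(C_i\) on \(A\) are at rescaled distance \(1+o(1)\). By \eqref{eq:hexagon}, we have \(\dist(B,C_i)=\ell+o(1)\), and the feet of \(A\) and \(C_i\) on \(B\) are also at rescaled distance \(1+o(1)\). The foot of \(C_i\) on \(B\) is therefore within
\[2\sin(\pi/12)+o(1)<0.6\]
of one of the six feet surrounding that of \(A\). By Lemma \ref{lem:spacing}, it coincides with this foot, which proves the claim.

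The same argument, applied to the regular orthosystole from \(A\) to \(C_i\), gives \(\dist(C_i,C_{i+1})=\ell\). By \eqref{eq:hexagon}, the feet of \(B\), \(C_i\) and \(C_{i+1}\) on \(A\) now form an exactly equilateral triangle. We have found six equilateral hyperbolic triangles filling the angle around a point. This is impossible, since all their angles are smaller than \(\pi/3\).
\end{proof}

\end{document}
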